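\documentclass{article}
\usepackage[top=30truemm, bottom=30truemm, left=25truemm, right=25truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[defi]{Notation}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\X}{\mathfrak{X}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Cen}{Z}
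\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\allowdisplaybreaks

\title{Terwilliger algebras of generalized wreath products\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Y.~Watanabe decomposed the complex Terwilliger algebra of a generalized wreath product of association schemes into simple algebras.
We treat the same algebra over an arbitrary field, with no assumption on the poset or on the factors.
We determine a basis, the irreducible representations, the Jacobson radical, the center and the primitive central idempotents in terms of the factors, and we obtain a criterion for semisimplicity.
For one-class factors we give a sharp bound for the nilpotency index of the radical, and we show that computing this index from the poset is NP-hard.
\end{abstract}

\section{Introduction}

The Terwilliger algebra of an association scheme was introduced in \cite{Ter} as a semisimple algebra over $\mathbb{C}$.
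Its generators are $(0,1)$-matrices, so it can be formed over any field.
Hanaki \cite{Han} began the study of the resulting algebras and showed that in positive characteristic they may have a radical and may even lose dimension.

Bailey's generalized wreath product \cite{Bai} combines a family of schemes indexed by a poset, and includes direct and wreath products.
Over $\mathbb{C}$, the Terwilliger algebras of those two products were studied in \cite{BST, HKM, MX}.
Watanabe \cite{W} then found the simple components and the primitive central idempotents for every generalized wreath product.
Over an arbitrary field much less is known.
Hanaki and Hirotsuka \cite{HH} treated the adjacency algebra of a wreath product over an algebraically closed field.
He and Jiang \cite{HJ} found the center, the radical and the semisimple quotient of the Terwilliger algebra of a factorial scheme, and Jiang found its block idempotents \cite{J3}.
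Jiang \cite{J2} also found the center, the radical and the semisimple quotient for direct products of group divisible schemes.
In these results on Terwilliger algebras every factor has one class, and the poset is an anti-chain or a disjoint union of two-element chains.

This paper allows the field, the poset and the factors to be arbitrary.
We give a basis and a dimension formula (Theorem \ref{thm:basis}).
We exhibit an explicit nilpotent ideal whose quotient is a direct sum of matrix algebras over tensor products of quotients of the algebras of the factors.
This yields the irreducible representations, the radical and a semisimplicity criterion (Theorems \ref{thm:main} and \ref{thm:rad}, Corollary \ref{cor:ss}).
We also determine the center and the primitive central idempotents (Theorems \ref{thm:center} and \ref{thm:blocks}).
Over $\mathbb{C}$ these results reduce to \cite[Theorems 9.10 and 9.11]{W}.
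The general answer is not the reduction of the complex one.
If the characteristic divides the order of a factor, then each factor above it contributes only the span of its triple products, in place of its whole Terwilliger algebra, and its own representations disappear.

Our indexing by anti-chains comes from \cite{W}, and for factorial schemes our basis is essentially one of those in \cite{HJ}.
The filtration behind Theorem \ref{thm:main} is in the spirit of the iterated inflations of K\"onig and Xi \cite{KX}.
The proofs do not use the complex decomposition.

In Section 2, we collect facts about a single scheme.
In Section 3, we recall generalized wreath products.
In Section 4, we construct the basis.
In Section 5, we find the irreducible representations and the radical.
In Sections 6 and 7, we compute the center and its primitive idempotents.
In Section 8, we specialize the results and study the nilpotency index of the radical.

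We end the introduction with some notation.
Throughout, $\F$ is a field, and an integer \emph{vanishes} if it is zero in $\F$.
We write $I$ for an identity matrix and $J$ for an all-ones matrix, possibly rectangular, with sizes determined by the context.
The span of $J$ is $\langle J\rangle$.
The factors of a Kronecker product are always arranged in one fixed order, regardless of the order in which they are displayed, and an empty tensor product is $\F$.
We put $J_K=\bigotimes_{p\in K}J$ and $I_K=\bigotimes_{p\in K}I$, and a final ``$\otimes\, I$'' fills all remaining positions with identities.
The center and the Jacobson radical of an algebra $\cC$ are $\Cen(\cC)$ and $\Rad\cC$.

\section{Association schemes}

Let $\X=(X,\{R_a\}_{a=0}^d)$ be an association scheme, not necessarily commutative, with $|X|\ge2$ and with $R_0$ the diagonal.
Its adjacency matrices $A_a$ span the adjacency algebra $\A\subset\Mat_X(\F)$.
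Fix $x\in X$, put $X(a)=\{y\mid (x,y)\in R_a\}$, and let $E_a^*$ be the diagonal $(0,1)$-matrix supported on $X(a)$.
The Terwilliger algebra $\T$ is generated by all $A_a$ and $E_a^*$.
Let $\mathcal{S}$ be the span of the triple products $E_a^*A_hE_b^*$, and let $\mathcal{J}$ be the span of the matrices $E_a^*JE_b^*$.

We add a symbol $*$ and put $X(*)=X$ and $A_*=J$.
The elements of $\{0,1,\dots,d,*\}$ are \emph{labels}, and $1,\dots,d$ are the \emph{proper} labels.
Put $n(a)=|X(a)|$, so that $n(0),\dots,n(d)$ are the valencies.
For labels $a,b$ we define two spaces of matrices with rows $X(a)$ and columns $X(b)$:
\[
(\cH(a,b),\ \cG(a,b))=
\begin{cases}
(E_a^*\T E_b^*,\ E_a^*\A E_b^*) & \text{if $a\ne *$ and $b\neq *$},\\
(\A,\ \A) & \text{if $a=b=*$},\\
(\langle J\rangle,\ \langle J\rangle) & \text{otherwise}.
\end{cases}
\]
Here a submatrix is identified with its extension by zeros.

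\begin{lem}\label{lem:local}
The following hold for all labels $a,b,c$.
\begin{enumerate}
\item Every $B\in\cH(a,b)$ has a constant row sum $\row(B)$ and a constant column sum $\col(B)$, and $n(a)\row(B)=n(b)\col(B)$.
If $a=b$, the two sums are equal; we denote them by $\omega(B)$.
\item $J\in\cG(a,b)\subset\cH(a,b)$, $I\in\cG(a,a)$, and $\cH(a,b)\cH(b,c)\subset\cH(a,c)$.
\item $\cH(a,b)=\langle J\rangle$ if $a=0$ or $b=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $\mathbb{Z}$, the matrices $J$, $A_h$ and the $X(a)\times X(b)$ submatrices of $A_h$ for $a,b\neq *$ have constant row and column sums (cf.\ \cite[Lemma 3.2]{Han}). Hence so do their products.
Adding all entries of such a product gives the identity in (i) over $\mathbb{Z}$, where $n(a)$ can be canceled if $a=b$.
The images of these products span $\cH(a,b)$, which proves (i).
In (ii), only the last inclusion needs comment.
It is clear if none or all of $a,b,c$ equal $*$. Otherwise one of the two spaces is $\langle J\rangle$, and (i) applies.
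Finally, (iii) follows from (i), since the matrices have one row or one column.
\end{proof}

We shall use constantly that $BJ=\row(B)J$ and $JB=\col(B)J$.
In particular $\langle J\rangle$ and $\mathcal{J}$ are ideals of $\A$ and $\T$, respectively.
Put
\[
\overline{\A}=\A/\langle J\rangle,\qquad
\overline{\T}=\T/\mathcal{J}=\bigoplus_{a,b=1}^d\cH(a,b)/\langle J\rangle .
\]
The second algebra may be zero.

Let $\cC$ be $\A$ or $\T$.
An element $z\in\Cen(\T)$ is a sum of diagonal blocks $z(a)\in\cH(a,a)$, and $\omega(z(a))$ is independent of $a$ because $z$ commutes with $J$.
So in both cases there is an algebra homomorphism $\chi:\Cen(\cC)\to\F$ with $zJ=\chi(z)J$.
Let $\Cen^0(\cC)$ be its kernel.
The \emph{principal idempotent} of $\cC$ is the primitive central idempotent $\pi$ with $\chi(\pi)=1$.
Since $\pi\Cen(\cC)$ is local,
\begin{equation}\label{Z0}
\Cen^0(\cC)=(I-\pi)\Cen(\cC)\oplus\Rad(\pi\Cen(\cC)).
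\end{equation}
Let $\pi(*)$ be the principal idempotent of $\A$, and for $a\ne*$ let $\pi(a)$ be the $a$-th diagonal block of that of $\T$.
Then $\omega(\pi(a))=1$ for every label $a$, and so $\pi(0)=I$.
If $|X|$ does not vanish, then $\pi(*)=|X|^{-1}J$.

\begin{lem}\label{lem:ss}
Suppose that $\T$ is semisimple. Then no valency vanishes.
If moreover $|X|$ does not vanish, then $\A$ is semisimple.
\end{lem}
\begin{proof}
The first assertion is \cite[Theorem 3.4]{Han}: if $n(a)$ vanishes, then $\langle J\rangle$ is a nilpotent ideal of $E_a^*\T E_a^*$.
For the second, let $B=\sum_a c_aA_a\in\Rad\A$.
Then $BA_a^{\mathsf T}$ is nilpotent, so its trace $c_an(a)|X|$ is zero. Hence $B=0$.
\end{proof}

\section{Generalized wreath products of association schemes}

Let $P$ be a non-empty finite poset.
For $S\subset P$, let $S^\downarrow$ (resp.\ $S^\uparrow$) be the set of elements strictly below (resp.\ above) some element of $S$.
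We abbreviate $\{p\}^\downarrow$ to $p^\downarrow$.
For each $p\in P$ take a scheme $\X_p$ with $d_p$ classes on a set $X_p$ and a point $x_p\in X_p$.
The objects of Section 2 attached to it carry the subscript $p$.

For $Q\subset P$, let $\I(Q)$ be the set of families of labels $i=(i_p)_{p\in Q}$ such that
\begin{equation}\label{index}
i_p=* \iff \text{$i_q\neq0$ for some $q\in Q$ with $q>p$},
\end{equation}
and put $\I=\I(P)$.
Such a family is given by proper labels on an anti-chain; it is $*$ below that anti-chain and $0$ elsewhere.
The \emph{generalized wreath product} $\X$ is the scheme on $X=\prod_pX_p$ with adjacency matrices
\[
A_i=\bigotimes_{p\in P}A_{p,i_p},\qquad i\in\I;
\]
see \cite[Theorem 3]{Bai} and \cite[Theorem 3.5]{W}.
Thus the relation $i$ containing $(y,z)$ has $i_p=*$ if $y$ and $z$ differ somewhere above $p$, and otherwise $(y_p,z_p)\in R_{p,i_p}$.
From now on, $\A$, $\T$ and $E_i^*$ refer to $\X$ and to $x=(x_p)_{p\in P}$.
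We have $X(i)=\prod_pX_p(i_p)$, and we identify $E_i^*\T E_j^*$ with a space of $X(i)\times X(j)$ matrices.

Let $U$ be an up-set. Restriction maps $\I$ to $\I(U)$.
Given $\tau\in\I(U)$, let $D$ be the set of $p\notin U$ lying below an element of $U$ with a non-zero label, and put $Q=P\setminus(U\cup D)$.
By \eqref{index}, the extensions of $\tau$ to $\I$ are obtained by placing $*$ on $D$ and an arbitrary member of $\I(Q)$ on $Q$.
Exactly one of them has no proper label outside $U$. We call it the \emph{least extension} of $\tau$.

\begin{nota}\label{type}
For an anti-chain $S$, possibly empty, we write $U=S\cup S^\uparrow$; similarly $U'$ belongs to $S'$, and so on.
A \emph{type} is a pair $\lambda=(S,\sigma)$ with $S$ an anti-chain and $\sigma\in\I(S^\uparrow)$.
With it we associate the sets
\begin{align*}
L&=\{p\in S^\uparrow\mid \sigma_p\text{ is proper}\}, & M&=S\cap L^\downarrow, & N&=S\setminus M,\\
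D&=(N\cup L)^\downarrow\setminus U, & Q&=P\setminus(U\cup D),
\end{align*}
and $\I_\lambda=\{i\in\I\mid i|_{S^\uparrow}=\sigma,\ i_p\ne0\text{ for }p\in S\}$.
\end{nota}

Note that $S^\downarrow\subset D$.
A member of $\I_\lambda$ is $*$ on $M\cup D$, and it is specified by arbitrary proper labels on $N$ and an arbitrary member of $\I(Q)$.
The triples $(M,N,L)$ that occur are those of \cite[Notation 9.1]{W}.

\begin{defi}
An element $p\in P$ is \emph{null} if $|X_p|$ vanishes.
It is \emph{hidden} if $p^\downarrow$ contains a null element, and \emph{visible} otherwise.
We put $\cL_p(a,b)=\cH_p(a,b)$ if $p$ is visible, and $\cL_p(a,b)=\cG_p(a,b)$ if $p$ is hidden.
\end{defi}

\section{Terwilliger algebra}

Let $i,j\in\I$. An anti-chain $S$ is \emph{admissible} for $(i,j)$ if $i$ and $j$ agree on $S^\uparrow$.
In that case, for $p\in S$ we have $i_p=*$ if and only if $j_p=*$, and we define
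\[
\T_S(i,j)=J_{P\setminus U}\otimes\bigotimes_{p\in S}\cL_p(i_p,j_p)\otimes I_{S^\uparrow}.
\]
This is a space of $X(i)\times X(j)$ matrices.
A \emph{pure} element of it is a product $B=\bigotimes_pB_p$ with $B_p=J$ outside $U$, $B_p\in\cL_p(i_p,j_p)$ on $S$, and $B_p=I$ on $S^\uparrow$.

\begin{lem}\label{lem:product}
We have $\T_S(i,j)\T_{S'}(j,k)\subset\T_{S''}(i,k)$, where $S''=\min(U\cap U')$.
\end{lem}
\begin{proof}
Let $B$ and $B'$ be pure elements of the two spaces.
If $p\notin U\cap U'$, then $B_pB_p'\in\langle J\rangle$.
If $p\in S''^{\uparrow}$, then $i_p=j_p=k_p$ and $B_p=B'_p=I$.
Now let $p\in S''$.
Then $B_pB_p'\in\cL_p(i_p,k_p)$ if $p$ is visible, or if one of the two factors is $I$, or if $j_p=0$.
In the remaining case $p$ is hidden, $p\in S\cap S'$ and $j_p\ne0$.
Take a null element $q<p$.
Then $j_q=*$ and $B_q=B'_q=J$, so $B_qB_q'=|X_q|J=0$ and $BB'=0$.
\end{proof}

\begin{lem}\label{lem:triple}
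The space $E_i^*\A E_j^*$ is the sum, over all $S$ admissible for $(i,j)$, of the spaces
\[
J_{P\setminus U}\otimes\bigotimes_{p\in S}\cG_p(i_p,j_p)\otimes I_{S^\uparrow}.
\]
\end{lem}
\begin{proof}
Suppose $E_i^*A_hE_j^*\neq0$. Let $U$ be the up-set $\{p\mid h_p\ne*\}$ and let $S=\min U$.
Then $h$ is $0$ on $S^\uparrow$, so some $y\in X(i)$ and $z\in X(j)$ agree on $S^\uparrow$.
Hence $S$ is admissible, and $E_i^*A_hE_j^*$ lies in the displayed space.

Conversely, let $S$ be admissible and take labels $h_p\neq*$ for $p\in S$.
The matrix $J_{P\setminus U}\otimes\bigotimes_{p\in S}A_{p,h_p}\otimes I_{S^\uparrow}$ in $\Mat_X(\F)$ is the sum of all $A_g$ such that $g_p=h_p$ on $S$ and $g_p=0$ on $S^\uparrow$.
The $X(i)\times X(j)$ submatrices of these matrices span the displayed space.
\end{proof}

\begin{prop}\label{prop:T}
We have $E_i^*\T E_j^*=\sum_S\T_S(i,j)$, where $S$ ranges over the anti-chains admissible for $(i,j)$.
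\end{prop}
\begin{proof}
By Lemmas \ref{lem:product} and \ref{lem:triple}, the sum of all the spaces $\T_S(i,j)$ is closed under multiplication and contains every $E_i^*A_hE_j^*$. So it contains $\T$.

For the converse, recall that for $a,b\ne*$ the space $\cH_p(a,b)$ is spanned by products $G_1\cdots G_m$ with $G_t\in\cG_p(a_{t-1},a_t)$, $a_0=a$, $a_m=b$ and all $a_t\ne*$.
If some $a_t$ is $0$, the product lies in $\langle J\rangle\subset\cG_p(a,b)$.
So it suffices to consider pure $B\in\T_S(i,j)$ such that, for each $p\in S$, either $B_p\in\cG_p(i_p,j_p)$, or $p$ is visible and $B_p$ is such a product with all $a_t$ proper.
We use induction on the total length of the products.
If every $B_p$ has length one, Lemma \ref{lem:triple} gives $B\in\T$.

Otherwise write $B_p=B_p'G$ for some visible $p\in S$, with $G\in\cG_p(a,j_p)$ and with $a$ and $j_p$ proper.
Let $j'\in\I$ be obtained from $j$ by changing $j_p$ to $a$, and let $B'\in\T_S(i,j')$ be obtained from $B$ by changing $B_p$ to $B_p'$.
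By induction $B'\in\T$.
The $X(j')\times X(j)$ matrix $C=J_{p^\downarrow}\otimes G\otimes I$ lies in $\T$ by Lemma \ref{lem:triple}, applied to the anti-chain $\min(P\setminus p^\downarrow)$, which contains $p$.
Now $B'C=\bigl(\prod_{q<p}|X_q|\bigr)B$, and the scalar does not vanish because $p$ is visible.
\end{proof}

Using the anti-chains $\min(P\setminus K)$ and $\min(P\setminus S^\downarrow)$, we obtain two families of elements of $E_i^*\T E_j^*$:
\begin{align}
&J_K\otimes I && \text{if $K$ is a down-set and $i,j$ agree outside $K$},\label{elem1}\\
&J_{S^\downarrow}\otimes\bigotimes_{p\in S}B_p\otimes I && \text{if $S$ is an anti-chain, $i,j$ agree outside $S$, and $B_p\in\cL_p(i_p,j_p)$}.\label{elem2}
\end{align}

For all $p,a,b$, extend $J$ to a basis $\{J\}\sqcup\mathfrak{B}_p(a,b)$ of $\cL_p(a,b)$.
Let $\mathfrak{B}_S(i,j)$ be the set of pure elements of $\T_S(i,j)$ with $B_p\in\mathfrak{B}_p(i_p,j_p)$ for all $p\in S$.
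If this set is non-empty, then $i,j\in\I_\lambda$ for $\lambda=(S,i|_{S^\uparrow})$ by Lemma \ref{lem:local}(iii). We then say that its members have type $\lambda$.

\begin{thm}\label{thm:basis}
The sets $\mathfrak{B}_S(i,j)$, for $i,j\in\I$ and $S$ admissible, are disjoint, and their union is a basis of $\T$.
The space $\T_S(i,j)$ lies in the span of the sets $\mathfrak{B}_{S'}(i,j)$ with $U'\subset U$.
Moreover,
\[
\dim\T=\sum_{\lambda}|\I(Q)|^2\prod_{p\in M}d_p\prod_{p\in N}t_p,
\qquad
t_p=\begin{cases}\dim\T_p-(d_p+1)^2&\text{if $p$ is visible},\\ \dim\mathcal{S}_p-(d_p+1)^2&\text{if $p$ is hidden},\end{cases}
\]
where $\lambda$ ranges over all types.
\end{thm}
\begin{proof}
A pure element of $\T_S(i,j)$ with the factor $J$ at some $p\in S$ lies in $\T_{S'}(i,j)$, where $U'=U\setminus\{p\}$.
Induction on $|U|$ gives the second assertion, and Proposition \ref{prop:T} shows that the union spans $\T$.

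Suppose there is a non-trivial linear relation for some $(i,j)$. Among the anti-chains that occur in it, choose $S$ with $U$ maximal.
Apply the quotient map $\cH_p(i_p,j_p)\to\cH_p(i_p,j_p)/\langle J\rangle$ in every position $p\in S$.
For any other $S'$ that occurs we have $S\not\subset U'$, so its terms are annihilated.
The images of the members of $\mathfrak{B}_S(i,j)$ are linearly independent, a contradiction.
The formula follows by counting the basis elements of each type.
\end{proof}

\section{Irreducible representations of the Terwilliger algebra}

Call $\T_S(i,j)$ \emph{singular} if $n_p(i_p)n_p(j_p)$ vanishes for some $p\notin U$.
Such a $p$ is a \emph{left witness} if $n_p(i_p)$ vanishes and a \emph{right witness} if $n_p(j_p)$ vanishes.
Let $\cN$ be the sum of the singular spaces.
Shrinking $U$ preserves witnesses. So by Theorem \ref{thm:basis}, the sets $\mathfrak{B}_S(i,j)$ with $\T_S(i,j)$ singular form a basis of $\cN$. We call their members singular too.

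Call $p$ \emph{critical} if it is visible and $n_p(i_p)$ vanishes for some $i\in\I$.
The latter condition means that a valency of $\X_p$ vanishes, or that $p$ is null and not maximal.
Let $w$ be the largest size of an anti-chain of critical elements.

\begin{lem}\label{lem:N}
The subspace $\cN$ is an ideal of $\T$, and $\cN^{2w+1}=0$.
\end{lem}
\begin{proof}
Let $B\in\T_S(i,j)$ and $B'\in\T_{S'}(j,k)$ be pure, and let $p$ be a witness for $\T_S(i,j)$.
If $p$ is a left witness, it remains one for the space containing $BB'$ in Lemma \ref{lem:product}.
If it is a right witness, then $B_pB_p'=\col(B_p')J$ and $n_p(k_p)\col(B'_p)=n_p(j_p)\row(B_p')=0$.
So either $BB'=0$ or $p$ remains a right witness.
Thus $\cN$ is a right ideal, and symmetrically a left ideal.

Suppose $B^1\cdots B^m\ne0$ for singular basis elements $B^t\in\mathfrak{B}_{S_t}(i^{t-1},i^t)$, and put $K_t=P\setminus U_t$. Then
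\begin{equation}\label{between}
\text{if $p\in K_s\cap K_t$ and $s\le u<t$, then $n_p(i^u_p)$ does not vanish.}
\end{equation}
Indeed, $B_p^s\cdots B_p^u$ and $B^{u+1}_p\cdots B_p^t$ are multiples of $J$, so their product is a multiple of $n_p(i_p^u)J$.

Choose a witness $p_t$ for each $B^t$.
If $p_t$ is hidden, a minimal null element below it is a visible witness on the same side, since its label on that side is $*$.
So we may assume that every $p_t$ is critical.
Suppose that $p_s$ and $p_t$ are left witnesses and $s<t$.
If $p_t\le p_s$, then $p_t\in K_s\cap K_t$, contrary to \eqref{between} with $u=t-1$.
If $p_s<p_t$, then $p_s$ is not null, so its label in $i^{s-1}$ is not $*$.
Hence $p_t$ has the label $0$ in $i^{s-1}$, while its label in $i^{t-1}$ is non-zero.
So this label changes from $0$ to a non-zero label at some step $u$ with $s\le u<t$.
Then $p_t\notin S_u^\uparrow$ by admissibility, and $p_t\notin S_u$ by Lemma \ref{lem:local}(iii).
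Thus $p_t\in K_u\cap K_t$, again contrary to \eqref{between}.
Therefore the chosen left witnesses are distinct and form an anti-chain.
The same holds for the right witnesses, and so $m\le2w$.
\end{proof}

\begin{nota}
A type $\lambda$ is \emph{regular} if $D$ contains no null element. In this case every element of $S$ is visible, and we put
\[
\cB_\lambda=\bigotimes_{p\in M}\overline{\A}_p\otimes\bigotimes_{p\in N}\overline{\T}_p,
\qquad
m_\lambda=\Bigl|\Bigl\{u\in\I(Q)\Bigm| \prod_{p\in Q}n_p(u_p)\text{ does not vanish}\Bigr\}\Bigr|.
\]
For any type $\lambda$, let $\I'_\lambda$ be the set of $i\in\I_\lambda$ such that $\prod_{p\notin U}n_p(i_p)$ does not vanish.
\end{nota}

The set $\I_\lambda'$ is non-empty exactly when $\lambda$ is regular.
In that case we index the rows and columns of $\Mat_{m_\lambda}(\F)$ by the families $u$ counted by $m_\lambda$, and we write $e_{u,v}$ for the matrix units.
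For $B=\bigotimes_pB_p$ with $B_p\in\cH_p(i_p,j_p)$ and $i,j\in\I'_\lambda$, define
\begin{equation}\label{rho}
\rho_\lambda(B)=\prod_{p\notin U}\row(B_p)\prod_{p\in S^\uparrow}\delta_p(B_p)\cdot e_{i|_Q,\,j|_Q}\otimes\bigotimes_{p\in S}\overline{B}_p ,
\end{equation}
where $\delta_p$ takes the diagonal entry at a fixed point of $X_p(\sigma_p)$ and the bar denotes the class modulo $J$.
Put $\rho_\lambda(B)=0$ if $i$ or $j$ is not in $\I_\lambda'$.
The formula is multilinear, so it defines a linear map $\rho_\lambda:\T\to\Mat_{m_\lambda}(\cB_\lambda)$.
Observe that
\begin{equation}\label{tri}
\rho_\lambda(\T_{S'}(i,j))=0\quad\text{unless } U\subset U'.
\end{equation}

\begin{lem}\label{lem:rho}
For a regular type $\lambda$, the map $\rho_\lambda$ is an algebra homomorphism and $\rho_\lambda(\cN)=0$.
\end{lem}
\begin{proof}
Distinct members of $\I'_\lambda$ differ on $Q\cup N$, so the $\rho_\lambda(E_i^*)$ are orthogonal idempotents with sum $1$.
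It remains to compare $\rho_\lambda(BB')$ with $\rho_\lambda(B)\rho_\lambda(B')$ for pure $B\in\T_{S'}(i,j)$ and $B'\in\T_{S''}(j,k)$.
By \eqref{tri} and Lemma \ref{lem:product}, both are zero unless $U\subset U'\cap U''$ and $i,k\in\I_\lambda'$. Assume these conditions.
Then $B$ and $B'$ are $I$ on $S^\uparrow$, and $j|_{S^\uparrow}=\sigma$.
If $j\in\I_\lambda'$, equality holds because row sums and bars are multiplicative.
If $j\notin\I'_\lambda$, we must show that $\rho_\lambda(BB')=0$.
Either $j_p=0$ for some $p\in S$, and then $B_pB_p'\in\langle J\rangle$; or $n_p(j_p)$ vanishes for some $p\notin U$.
In the latter case $n_p(i_p)\row(B_p)=n_p(j_p)\col(B_p)=0$, so $\row(B_pB_p')=0$.

Finally, if $\rho_\lambda(\T_{S'}(i,j))\neq0$, then $P\setminus U'\subset P\setminus U$ and $i,j\in\I'_\lambda$. Hence $\T_{S'}(i,j)$ has no witness.
\end{proof}

\begin{thm}\label{thm:main}
The maps $\rho_\lambda$ induce an isomorphism of algebras
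\[
\T/\cN\ \cong\ \bigoplus_{\lambda\text{ regular}}\Mat_{m_\lambda}(\cB_\lambda).
\]
The irreducible $\T$-modules, up to isomorphism and without repetition, are the modules $\F^{m_\lambda}\otimes Y$ afforded by $\rho_\lambda$, where $\lambda$ is regular and $Y$ is an irreducible $\cB_\lambda$-module.
If $\F$ is algebraically closed, the modules $Y$ are the products $\bigotimes_{p\in S}Y_p$, where $Y_p$ is an irreducible module annihilated by $J$, over $\A_p$ for $p\in M$ and over $\T_p$ for $p\in N$.
\end{thm}
\begin{proof}
The non-singular basis elements give a basis of $\T/\cN$.
Those of type $\lambda$ are the members of $\mathfrak{B}_S(i,j)$ with $i,j\in\I'_\lambda$, so $\lambda$ is regular.
For such an element $B$,
\[
\rho_\lambda(B)=\prod_{p\notin U}n_p(j_p)\cdot e_{i|_Q,\,j|_Q}\otimes\bigotimes_{p\in S}\overline{B}_p .
\]
The scalar does not vanish, and $\cL_p=\cH_p$ for $p\in S$. So these images form a basis of $\Mat_{m_\lambda}(\cB_\lambda)$.
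For a regular type $\mu=(S',\sigma')\neq\lambda$, we have $\rho_\mu(B)=0$ unless $U'\subsetneq U$. This follows from \eqref{tri} if $S'\ne S$, and from $i\notin\I_\mu$ if $S'=S$.
Hence the induced map is block triangular with invertible diagonal blocks.
The assertions on modules follow because $\cN$ is nilpotent.
\end{proof}

Let $\cR$ be the span of the pure elements $B\in\T_S(i,j)$, for all $i,j$ and all admissible $S$ consisting of visible elements, such that for some $p\in S$ we have
\[
i_p=*\text{ and }B_p\in\Rad\A_p,\qquad\text{or}\qquad i_p\ne*\text{ and }B_p\in\Rad\T_p .
\]

\begin{thm}\label{thm:rad}
We have $\Rad\T=\cN+\cR$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}, $B\in\Rad\T$ if and only if $\rho_\lambda(B)\in\Mat_{m_\lambda}(\Rad\cB_\lambda)$ for all regular $\lambda$.
The algebras $\overline{\A}_p$ and $\overline{\T}_p$ are defined over the prime field, which is perfect, so their semisimple quotients are separable.
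Consequently $\Rad\cB_\lambda$ is spanned by the tensors with a factor in the image of $\Rad\A_p$ or $\Rad\T_p$.

Let $B\in\T_S(i,j)$ be a generator of $\cR$ with radical factor $B_p$, and suppose $\rho_\mu(B)\ne0$ for $\mu=(S',\sigma')$.
Then $U'\subset U$, so either $p\in S'$ or $p\notin U'$.
In the second case $n_p(i_p)$ and $\row(B_p)$ are non-zero in $\F$.
Multiplying $B_p$ by $J\in\cH_p(j_p,i_p)$, we find that the radical contains $J\in\cH_p(i_p,i_p)$, which is not nilpotent.
So $p\in S'$, and $\rho_\mu(B)$ lies in the radical. Thus $\cN+\cR\subset\Rad\T$.

Conversely, expand $B\in\Rad\T$ modulo $\cN$ in the non-singular basis elements, and choose a type $\lambda$ that occurs with $|U|$ largest.
By the description of $\Rad\cB_\lambda$, there is $C\in\cR\cap\sum_{i,j\in\I'_\lambda}\T_S(i,j)$ with $\rho_\lambda(C)=\rho_\lambda(B)$.
By the triangularity in the preceding proof, passing to $B-C$ removes the terms of type $\lambda$ and otherwise changes only terms with smaller $|U|$.
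Repeating this gives $B\in\cN+\cR$.
\end{proof}

\begin{cor}\label{cor:ss}
The algebra $\T$ is semisimple if and only if $\T_p$ is semisimple for every $p\in P$ and $|X_p|$ does not vanish for any non-maximal $p\in P$.
\end{cor}
\begin{proof}
Assume the two conditions. By Lemma \ref{lem:ss}, no element is critical and $\A_p$ is semisimple for non-maximal $p$. Hence $\cN=\cR=0$.

Conversely, let $\T$ be semisimple. Then no $n_p(i_p)$ with $i\in\I$ vanishes, since otherwise $0\ne\T_\emptyset(i,i)\subset\cN$.
So no non-maximal element is null, and every element is visible.
Suppose $0\neq B_p\in\cH_p(a,b)\cap\Rad\T_p$ with $a,b\ne*$.
Let $i$ and $j$ be the least extensions of the families on $\{p\}\cup\{p\}^\uparrow$ that are $a$ and $b$ at $p$, respectively, and $0$ above $p$.
Then $B_p$ gives a non-zero element of $\cR\cap\T_{\{p\}}(i,j)$, a contradiction.
\end{proof}

\section{Center of the Terwilliger algebra}

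Put $\cL_p^0(a)=\{B\in\cL_p(a,a)\mid\omega(B)=0\}$, so that $\cL_p(a,a)=\langle I\rangle\oplus\cL_p^0(a)$ and $\cL_p^0(0)=0$.
For $i\in\I$ and an anti-chain $S$, define
\[
\cV_S(i)=J_{S^\downarrow}\otimes\bigotimes_{p\in S}\cL^0_p(i_p)\otimes I .
\]
For $K\subset P$, let $\varphi_K$ be the linear map on $\bigotimes_p\cH_p(i_p,i_p)$ that applies $\omega$ in all positions outside $K$.

\begin{lem}\label{lem:V}
We have $E_i^*\T E_i^*=\bigoplus_S\cV_S(i)$.
If $K$ is a down-set, then $\varphi_K$ annihilates $\cV_S(i)$ when $S\not\subset K$, and it deletes the identity factors outside $K$ when $S\subset K$.
\end{lem}
\begin{proof}
The last assertion is clear.
It shows that the sum is direct: in a relation, choose $S$ with $K=S\cup S^\downarrow$ minimal and apply $\varphi_K$.
By \eqref{elem2}, each summand lies in $\T$.

For a down-set $K$, put $\cV'_K=J_{K\setminus\max K}\otimes\bigotimes_{p\in\max K}\cL_p(i_p,i_p)\otimes I$.
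Splitting off $\langle I\rangle$ in each position of $\max K$ gives
\[
\cV'_K\subset\cV_{\max K}(i)+\sum_{p\in\max K}\cV'_{K\setminus\{p\}}.
\]
By induction, $\cV'_K\subset\sum_S\cV_S(i)$.
Since $\T_S(i,i)\subset\cV'_{P\setminus S^\uparrow}$, Proposition \ref{prop:T} completes the proof.
\end{proof}

\begin{nota}\label{ctype}
For an anti-chain $S$, let $Y$ consist of $S$ and the null elements of $S^\downarrow$, and put $W=Y^\uparrow$.
Then $S\cap W$ is the set of hidden elements of $S$.
A \emph{central type} is a pair $\kappa=(S,\sigma)$ with $\sigma\in\I(W)$ and $\sigma_p\ne0$ for $p\in S\cap W$.
Put $\I_\kappa=\{i\in\I\mid i|_W=\sigma,\ i_p\ne0\text{ for }p\in S\}$.
For visible $p\in S$, put $\cC_p=\T_p$ if $\sigma$ is zero everywhere above $p$, and $\cC_p=\A_p$ otherwise.
Define
\[
\cZ_\kappa=\bigotimes_{p\in S\setminus W}\Cen^0(\cC_p)\otimes\bigotimes_{p\in S\cap W}\cL_p^0(\sigma_p),
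\qquad
z_\kappa(\zeta)=\sum_{i\in\I_\kappa}J_{S^\downarrow}\otimes\zeta(i)\otimes I\quad(\zeta\in\cZ_\kappa).
\]
Here $\zeta(i)$ is obtained from $\zeta$ by taking the $i_p$-th diagonal block in each position with $\cC_p=\T_p$, and the $i$-th summand belongs to $\cV_S(i)$.
\end{nota}

In the positions with $\cC_p=\T_p$, the members of $\I_\kappa$ take all combinations of proper labels. Since the $0$-th block of an element of $\Cen^0(\T_p)$ is zero, $z_\kappa$ is injective.

\begin{lem}\label{lem:central}
Every $z_\kappa(\zeta)$ is central in $\T$.
\end{lem}
\begin{proof}
We may assume $\zeta=\bigotimes_{p\in S}\zeta_p$.
Let $z_i$ be the $i$-th diagonal block of $z_\kappa(\zeta)$, and let $B\in\T_{S'}(i,j)$ be pure. We must show that $z_iB=Bz_j$.
In each position of $Y$, the factor of a non-zero block $z_i$ has zero row and column sums.
So both sides are zero if $B_p\in\langle J\rangle$ for some $p\in Y$.

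Otherwise $Y\subset U'$, and $i_p,j_p\neq0$ for $p\in S$.
Then $W\subset S'^{\uparrow}$, so $i$ and $j$ agree on $W$ and $B$ is $I$ there.
Hence both or neither of $i,j$ belong to $\I_\kappa$, and we may assume that both do.
Now the factors commute position by position.
On $S^\downarrow$ both labels are $*$, and $J$ is central in $\A_p$.
On $S\cap W$ we have $B_p=I$.
On $S\setminus W$ the element $\zeta_p$ is central in $\cC_p$.
Elsewhere $z_i$ and $z_j$ have the factor $I$.
\end{proof}

\begin{thm}\label{thm:center}
We have $\Cen(\T)=\bigoplus_\kappa z_\kappa(\cZ_\kappa)$, where $\kappa$ ranges over the central types.
\end{thm}
\begin{proof}
The sum is direct by Lemma \ref{lem:V}, since for a fixed $S$ the sets $\I_\kappa$ are disjoint.
Let $0\ne z\in\Cen(\T)$.
Then $z=\sum_iz_i$ with $z_i\in E_i^*\T E_i^*$, and $z_i=\sum_Sz_{i,S}$ with $z_{i,S}\in\cV_S(i)$.
Choose $S$ with $K=S\cup S^\downarrow$ minimal such that some $z_{i,S}$ is non-zero, and write $z_{i,S}=J_{S^\downarrow}\otimes\zeta^i\otimes I$.
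By Lemma \ref{lem:V},
\begin{equation}\label{phi}
\varphi_K(z_i)=J_{S^\downarrow}\otimes\zeta^i\qquad(i\in\I).
\end{equation}
We have $\zeta^i=0$ unless $i$ is non-zero everywhere on $S$, so we consider only such $i$.

We first show that $\zeta^i$ depends only on the restriction of $i$ to the up-set $S\cup W$.
Suppose that $i_r$ is proper for some $r\notin S\cup W$; then $r\notin S^\downarrow$.
The down-set $V=\{r\}\cup r^\downarrow$ is disjoint from $S\cup W$, and it contains no null element of $S^\downarrow$ because $r\notin W$.
Let $j$ be the least extension of $i|_{P\setminus V}$.
By \eqref{elem1}, $z_i(J_V\otimes I)=(J_V\otimes I)z_j$, which says that $\varphi_{P\setminus V}(z_i)=\varphi_{P\setminus V}(z_j)$.
Apply $\omega$ in the remaining positions outside $K$ and use \eqref{phi}. This gives $c\,\zeta^i=c\,\zeta^j$ with $c=\prod_{q\in V\cap S^\downarrow}|X_q|$, which does not vanish.
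The index $j$ has fewer proper labels outside $S\cup W$ than $i$.
Repeating the step, we reach the least extension of $i|_{S\cup W}$, and the claim follows.

Now fix a central type $\kappa=(S,\sigma)$.
By the claim, there is one tensor $\zeta$ with $\zeta(i)=\zeta^i$ for all $i\in\I_\kappa$.
It belongs to the tensor product over $p\in S$ of the spaces $\bigoplus_{a=1}^{d_p}\cL_p^0(a)$ when $\cC_p=\T_p$, $\cL^0_p(*)$ when $\cC_p=\A_p$, and $\cL_p^0(\sigma_p)$ when $p$ is hidden.
Let $p\in S$ be visible, let $i,j\in\I_\kappa$ agree outside $p$, and let $G\in\cH_p(i_p,j_p)$.
By \eqref{elem2}, $z_iB=Bz_j$ for $B=J_{p^\downarrow}\otimes G\otimes I$.
Apply $\omega$ outside $K$ and cancel $\prod_{q<p}|X_q|$. This gives $\zeta^iG=G\zeta^j$, with $G$ acting in position $p$.
When $\cC_p=\T_p$, the blocks $\cH_p(a,b)$ with $a=0$ or $b=0$ are spanned by $J$, and $\zeta$ annihilates them on both sides.
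So in either case $\zeta$ commutes with $\cC_p$ in position $p$, and it annihilates $J$ there.
As this holds for every visible $p\in S$, we have $\zeta\in\cZ_\kappa$.

Therefore $\sum_iz_{i,S}$ lies in $\sum_\kappa z_\kappa(\cZ_\kappa)$, and it is central by Lemma \ref{lem:central}.
Subtracting it from $z$ reduces the number of anti-chains that occur, and induction finishes the proof.
\end{proof}

\section{Primitive central idempotents}

Call a type $\lambda=(S,\sigma)$ \emph{visible} if all elements of $S$ are visible.
Then $W=S^\uparrow$, so $\lambda$ is also a central type, with $\cC_p=\A_p$ for $p\in M$ and $\cC_p=\T_p$ for $p\in N$.
Writing $\pi_p$ for the principal idempotent of $\cC_p$, put
\[
\cZ'_\lambda=\bigotimes_{p\in S}(I-\pi_p)\Cen(\cC_p)\subset\cZ_\lambda,
\qquad
g_\lambda(\beta)=\Bigl(\prod_{q\in S^\downarrow}|X_q|\Bigr)^{-1}z_\lambda(\beta)\quad(\beta\in\cZ'_\lambda).
\]
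The map $g_\lambda$ is multiplicative. We write $1$ for the identity of the algebra $\cZ_\lambda'$, which may be the zero algebra.

For visible $p$, let $g_p$ be the sum of $g_\lambda(1)$ over the types with $S=\{p\}$.
This is a central idempotent.
Its $i$-th diagonal block is zero if $i_p=0$, and otherwise it is
\[
\bigotimes_{q<p}\pi_q(*)\otimes(I-\pi_p(i_p))\otimes I .
\]
It follows that $g_pg_q=0$ for visible $q<p$, and that $\prod_{p\in S}g_p=\sum_\sigma g_{(S,\sigma)}(1)$ for an anti-chain $S$ of visible elements.
Define
\[
\varepsilon_\lambda(\beta)=g_\lambda(\beta)\prod_{p\notin S,\ p\text{ visible}}(I-g_p).
\]

\begin{lem}\label{lem:eps}
For a visible type $\lambda$ and $\beta\in\cZ'_\lambda$,
\begin{equation}\label{eps}
\varepsilon_\lambda(\beta)=\sum_{i\in\I_\lambda}\ \bigotimes_{p\notin U,\ p\text{ visible}}\pi_p(i_p)\otimes\beta(i)\otimes I .
\end{equation}
\end{lem}
\begin{proof}
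For visible $p\in S^\uparrow$ we have $g_\lambda(\beta)g_p=0$, so these factors may be omitted.
The visible elements outside $U$ form a down-set containing $S^\downarrow$.
It therefore suffices to show that, for any down-set $K$ of visible elements, the $i$-th block of $\prod_{p\in K}(I-g_p)$ is $\bigotimes_{p\in K}\pi_p(i_p)\otimes I$.
Let $p$ be maximal in $K$ and apply induction to $K\setminus\{p\}$.
If $i_p=0$, the block of $g_p$ is zero and $\pi_p(0)=I$.
If $i_p\neq0$, the idempotents $\pi_q(*)$ for $q<p$ are already present, so multiplication by $I-g_p$ just inserts $\pi_p(i_p)$.
\end{proof}

\begin{thm}\label{thm:blocks}
The primitive central idempotents of $\T$, without repetition, are the matrices $\varepsilon_\lambda(\beta)$ in \eqref{eps}, where $\lambda$ is a visible type and $\beta$ is a primitive idempotent of $\cZ'_\lambda$.
If $\F$ is algebraically closed, these $\beta$ are the products $\bigotimes_{p\in S}\beta_p$, where $\beta_p$ is a non-principal primitive central idempotent of $\A_p$ for $p\in M$ and of $\T_p$ for $p\in N$.
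\end{thm}
\begin{proof}
Expand $I=\prod_{p\text{ visible}}(g_p+(I-g_p))$. The relations among the $g_p$ show that the $\varepsilon_\lambda(1)$ are orthogonal central idempotents with sum $I$.
Each map $\varepsilon_\lambda:\cZ'_\lambda\to\Cen(\T)\varepsilon_\lambda(1)$ is a unital homomorphism, and it is injective by \eqref{eps}.
We show that it is surjective modulo the radical.

By Theorem \ref{thm:center}, the center is spanned by the elements $z_\kappa(\bigotimes_p\zeta_p)$.
If the anti-chain of $\kappa$ has a hidden element, then such an element has the factor $J$ at a null position with label $*$, so its square is zero.
If $\kappa$ is visible and some $\zeta_p$ lies in $\Rad(\pi_p\Cen(\cC_p))$, the element is again nilpotent.
By \eqref{Z0}, the center is therefore spanned modulo its radical by the elements $g_\mu(\gamma)$ with $\mu=(S',\sigma')$ visible and $\gamma\in\cZ_\mu'$.
Since $g_\mu(\gamma)=g_\mu(\gamma)\prod_{p\in S'}g_p$, the product $g_\mu(\gamma)\varepsilon_\lambda(1)$ is zero unless $S'\subset S$ and $\sigma'$ is a restriction of $\sigma$.
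In that case it equals $\varepsilon_\lambda(\gamma\otimes1)$.

Thus $\varepsilon_\lambda$ induces an isomorphism between the semisimple quotients of two commutative algebras, and hence a bijection between their primitive idempotents.
The last assertion holds because a tensor product of finite-dimensional commutative local algebras over an algebraically closed field is local.
\end{proof}

\section{Special cases}

\subsection{The complex field}

If $\F=\mathbb{C}$, then every element is visible, every type is regular, and $\cN=0$.
Theorem \ref{thm:main} becomes $\T\cong\bigoplus_\lambda\Mat_{|\I(Q)|}(\cB_\lambda)$.
Since $\pi_p(a)=n_p(a)^{-1}J$, Theorem \ref{thm:blocks} gives the idempotents of \cite[Theorem 9.11]{W}, and hence the simple ideals of \cite[Theorem 9.10]{W}.

\subsection{Wreath products}

Let $P=\{1<2\}$. The anti-chains $\emptyset$ and $\{2\}$ each carry one type, and $\{1\}$ carries $d_2+1$ types.
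Theorems \ref{thm:basis} and \ref{thm:main} give the following extension of \cite[Proposition 5.2]{MX}.

\begin{cor}
Let $m$ be the number of non-vanishing valencies of $\X_1\wr\X_2$. Then
\[
\dim\T=(d_1+d_2+1)^2+t_1+d_1d_2+t_2,\qquad
\T/\cN\cong\Mat_m(\F)\oplus\overline{\T}_1\oplus\overline{\A}_1^{\,\oplus d_2}\oplus\overline{\T}_2,
\]
where the last summand is omitted if $|X_1|$ vanishes.
\end{cor}

For example, let $|X_1|=2$ and let $\X_2$ be the Johnson scheme $J(7,2)$.
By \cite[Theorem 4.1]{Han}, $\dim\T_2=16$ in characteristics $0$ and $2$, whereas there are $15$ non-zero triple products.
So $\dim\T$ is $25$ in characteristic $0$ and $24$ in characteristic $2$, although neither factor loses dimension.

\subsection{One-class factors}

Suppose that $d_p=1$ for all $p$.
Then $\mathcal{S}_p=\T_p$ and $\overline{\A}_p\cong\F$, while $\overline{\T}_p$ is $\F$ if $|X_p|\ge3$ and is zero if $|X_p|=2$.
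The space $\Cen^0(\A_p)$ is spanned by $|X_p|I-J$, and $\Cen^0(\T_p)$ is spanned by the block $(|X_p|-1)I-J\in\cH_p(1,1)$.
Theorems \ref{thm:main} and \ref{thm:blocks} now read as follows.

\begin{cor}\label{cor:one}
If every factor has one class, then $\Rad\T=\cN$, and $\T/\Rad\T$ is the direct sum of the algebras $\Mat_{m_\lambda}(\F)$ over the regular types with $|X_p|\ge3$ for all $p\in N$.
The blocks of $\T$ correspond to the visible types such that $|X_p|\ge3$ for all $p\in N$ and $\prod_{p\in M}|X_p|\prod_{p\in N}(|X_p|-1)$ does not vanish.
\end{cor}

By Lemma \ref{lem:N}, the nilpotency index of the radical is then at most $2w+1$.
The next result shows that this bound is attained for the families in \cite{HJ, J2}, and in particular recovers the index in \cite[Theorem 6.9]{HJ}. It holds for arbitrary factors.

\begin{prop}
Suppose that no non-maximal element is null, or that $p^\downarrow$ is a chain for every $p\in P$.
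Then $\cN$ has nilpotency index exactly $2w+1$.
\end{prop}
\begin{proof}
We may assume $w\ge1$. Let $\{p_1,\dots,p_w\}$ be an anti-chain of critical elements.
If a valency $n_{p_t}(a_t)$ vanishes, put $r_t=p_t$.
Otherwise $p_t$ is null and not maximal; let $r_t$ cover $p_t$ and put $a_t=1$.
Under either hypothesis, $p_s\le r_t$ only if $s=t$, and $q<r_t$ implies $q\le p_t$. In particular the $r_t$ form an anti-chain.
For $0\le t\le w$, let $i^t\in\I$ have as its proper labels exactly the labels $a_s$ at $r_s$ for $s>t$.
Put $K_t=\{r_t\}\cup r_t^\downarrow$.
By \eqref{elem1}, the $X(i^{t-1})\times X(i^t)$ matrix $B^t=J_{K_t}\otimes I$ and its transpose lie in $\T$. They lie in $\cN$, with witness $p_t$.

We claim that $B^1\cdots B^w(B^w)^{\mathsf T}\cdots(B^1)^{\mathsf T}\neq0$.
It suffices to show that $n_q(i_q^u)$ does not vanish when $q\in K_t$ and $u\ge t$.
If $i_q^u\ne0$, then $q\le r_s$ for some $s>t$.
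Since $p_s\not\le r_t$, this forces $q<p_s$.
So $i_q^u=*$, and $q$ is not null because $p_s$ is visible.
\end{proof}

For general posets the bound need not be attained, and we give no closed formula for the index.
The following result explains why one should not be expected.
Given a finite simple graph $\Gamma$ with vertex set $V\ne\emptyset$ and edge set $E$, let $P_\Gamma$ be the poset whose minimal elements are those of $V\sqcup E$ and whose other elements are maximal.
They are an element $\hat v$ above $v$ alone, for each $v\in V$, and an element $(e,v)$ above $e$ and $v$ alone, for each edge $e$ and each end $v$ of $e$.

\begin{prop}
Let $\F$ have characteristic $2$, let $P=P_\Gamma$, and let $|X_p|=2$ for all $p$.
Then the nilpotency index of $\Rad\T$ is $|V|+|E|+\alpha(\Gamma)+1$, where $\alpha(\Gamma)$ is the independence number.
In particular, computing the index from $P$ is NP-hard.
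\end{prop}
\begin{proof}
By Corollary \ref{cor:one}, $\Rad\T=\cN$. The only label of vanishing size is $*$, and it occurs only on $V\sqcup E$.

Let $A$ be a largest independent set, and for each edge $e$ choose an end $v(e)\notin A$.
Start from the index whose proper labels are at all $\hat v$ and all $(e,v(e))$.
For each $v\in A$ in turn, use the matrix $J_{\{v,\hat v\}}\otimes I$ that changes the labels of $v$ and $\hat v$ to $0$.
Next, for each $p\in(V\setminus A)\sqcup E$, use $J_{\{p\}}\otimes I$ with no change of labels.
Finally use the transposes of the first $|A|$ matrices in reverse order.
These $|V|+|E|+|A|$ matrices lie in $\cN$.
Their product is non-zero, since in each position two factors $J$ are separated only by the label $0$.

Conversely, consider a non-zero product $B^1\cdots B^m$ as in the proof of Lemma \ref{lem:N}.
Choose a witness for each $B^t$, taking a vertex whenever possible.
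By \eqref{between}, each element is chosen at most twice.
Suppose that an edge $e$ is chosen at step $t$.
No label above $e$ changes at this step, since a change at $(e,v)$ would make $v$ a witness.
So $e$ has the label $*$ in both $i^{t-1}$ and $i^t$, and by \eqref{between} it lies in no other $K_u$.
Thus $e$ is chosen only once, and the labels above $e$ never change.
One of them, say at $(e,v)$, is non-zero. Then $v$ has the label $*$ throughout, and by \eqref{between} it is chosen at most once.

Let $A$ be the set of vertices chosen twice, and let $E(A)$ be the set of edges with both ends in $A$.
We have shown that no edge of $E(A)$ is chosen, so $m\le|V|+|A|+|E|-|E(A)|$.
Deleting from $A$ one end of each edge of $E(A)$ leaves an independent set, so $|A|-|E(A)|\le\alpha(\Gamma)$.
This proves the formula. Computing $\alpha(\Gamma)$ is NP-hard by \cite{Karp}.
\end{proof}

\end{document}
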